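\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{\textbf{The size of an immanant that projects to the permanent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Dong, Wu and Gao proved that, in characteristic zero, the $n\times n$ permanent is a projection of the immanant of the two-column rectangle $(2^N)$ with $N=O(n^2)$. We lower this bound to $O(n^{3/2})$ and extend it to all Young diagrams: for an absolute constant $c$, it suffices that the diagram have $cn^{3/2}$ boxes, of which $cn$ lie outside the first column. We then decide when a linear bound is possible. One can take $N=O(n)$ if and only if the field has positive characteristic, and in characteristic zero $N=\Omega(n(\log n/\log\log n)^{1/4})$ is necessary. Our construction also yields the permanent of the entrywise product of two matrices, and for this polynomial the exponent $3/2$ is optimal.

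\section{Introduction}

We work in Valiant's model of algebraic complexity \cite{val} over a field $\F$, and put $[n]=\{1,\ldots,n\}$. A polynomial $f$ is a {\em projection} of a polynomial $g$ if $f$ results from $g$ when each variable is replaced by a variable or by an element of $\F$. The projection is {\em read-once} if no variable of $f$ is substituted twice. A family $(f_n)$ is a {\em $p$-projection} of $(g_m)$ if each $f_n$ is a projection of some $g_m$ with $m$ polynomially bounded in $n$. The more permissive {\em $c$-reductions} allow a circuit of polynomial size to evaluate $g_m$ many times.

For a partition $\lambda$, let $|\lambda|$ be its size, $\ell(\lambda)$ its length and $\lambda_1$ its width. The number of boxes of its Young diagram outside the first column is
\[
 b(\lambda)=|\lambda|-\ell(\lambda).
\]
If $|\lambda|=m$ and $\chi_\lambda$ is the corresponding irreducible character of $S_m$, then the {\em immanant} of an $m\times m$ matrix $X=[x_{ij}]$ is
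\[
 \Imm_\lambda(X)=\sum_{\pi\in S_m}\chi_\lambda(\pi)\prod_{i=1}^m x_{i\pi(i)}.
\]
Its coefficients are integers, so it is defined over every field. Throughout, $A=[a_{ij}]$ and $B=[b_{ij}]$ are $n\times n$ matrices of independent variables. We write
\[
 \per_n=\per(A),\qquad
 \per_n^{\circ}=\sum_{\pi\in S_n}\prod_{i=1}^n a_{i\pi(i)}b_{i\pi(i)}.
\]
Thus $\per_n^\circ$ is the permanent of the entrywise product of $A$ and $B$, and it becomes $\per_n$ when every $b_{ij}$ is set to $1$.

Valiant \cite{val} showed that $(\per_n)$ is VNP-complete under $p$-projections in every characteristic other than $2$. In characteristic zero, B\"urgisser \cite{bur} obtained completeness for hooks and rectangles of polynomially growing width, and asked about rectangles of width $2$. Brylinski and Brylinski \cite{bry} showed that $\per_n$ is a projection of $\Imm_\lambda$ whenever two consecutive rows of $\lambda$ differ by at least $n$. Diagrams of bounded width were studied by Mertens and Moore \cite{mm} and, under $c$-reductions, by de Rugy-Altherre \cite{rug}. Hartmann \cite{har} gave a polynomial-time algorithm for bounded $b(\lambda)$, and Curticapean \cite{cur} proved completeness under $c$-reductions when $b(\lambda)$ grows polynomially. Aravind and Joglekar \cite{aj} showed that large permanents are not read-once projections of any determinant. Recently Dong, Wu and Gao answered B\"urgisser's question.

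\begin{theorem}[Dong, Wu and Gao \cite{dwg}]\label{thm0}
In characteristic zero, $\per_n$ is a projection of $\Imm_{(2^N)}$ for some $N=O(n^2)$, and the family $(\Imm_{(2^n)})$ is VNP-complete under $p$-projections.
\end{theorem}

Their projection is read-once. Like the edge-gadget reduction in \cite{cur}, it spends new rows and columns on every entry of $A$, which makes its order quadratic. Counting degrees or variables, on the other hand, gives only $N\geq n/2$. Let $N_\F(f)$ be the least $N$ such that $f$ is a projection of $\Imm_{(2^N)}$ over $\F$. We consider the following question.

\begin{problem}\label{prob}
How fast does $N_\F(\per_n)$ grow? In particular, is it $O(n)$?
\end{problem}

Our first result lowers the exponent in Theorem \ref{thm0} from $2$ to $3/2$, and it applies to diagrams of every shape.

\begin{theorem}\label{thm1}
There is an absolute constant $c$ with the following property. Let $\F$ have characteristic zero, and let $\lambda$ be any partition with
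\[
 b(\lambda)\geq cn\qquad\text{and}\qquad |\lambda|\geq cn^{3/2}.
\]
Then $\per_n$ and $\per_n^\circ$ are read-once projections of $\Imm_\lambda$. In particular, $N_\F(\per_n)=O(n^{3/2})$.
\end{theorem}

The second result gives lower bounds. Some dependence on the width is unavoidable, because $\per_n=\Imm_{(n)}$.

\begin{theorem}\label{thm2}
Fix $w\geq1$, and let $\lambda$ be a partition of width $w$.
\begin{enumerate}
\item[(i)] If $\per_n$ is a projection of $\Imm_\lambda$ in characteristic zero, then
\[
 |\lambda|=\Omega\bigl(n(\log n/\log\log n)^{1/4}\bigr).
\]
\item[(ii)] If this projection is read-once, then $|\lambda|=\Omega(n^{1+1/(2w+2)})$.
\item[(iii)] If $\per_n^\circ$ is a projection of $\Imm_\lambda$ over any field, then $|\lambda|\geq (n/3)^{3/2}/w$.
\end{enumerate}
\end{theorem}

In positive characteristic we obtain the exact order of growth in $n$.

\begin{theorem}\label{thm3}
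Let $\F$ have characteristic $q>0$. Then $N_\F(\per_n)=O(n\min\{q,\sqrt n\})$, and $N_\F(\per_n)\geq n\sqrt{q/48}$ when $n$ is sufficiently large in terms of $q$. If $q$ is odd, then also $N_\F(\per_n^\circ)=O(n^{3/2})$. The implied constants are absolute.
\end{theorem}

Together, these theorems settle the second question in Problem \ref{prob} over every field:
\[
 N_\F(\per_n)=\Theta(n)\quad\Longleftrightarrow\quad\operatorname{char}\F>0 .
\]
They also give $N_\F(\per_n^\circ)=\Theta(n^{3/2})$ whenever $\operatorname{char}\F\neq2$. They do not determine the exact order of $N_\F(\per_n)$ in characteristic zero.

Section 2 collects the definitions and lemmas that we need. The three theorems are proved in Section 3, and Section 4 states what remains open.

\section{Basic preliminaries}

Our notation for symmetric functions is that of \cite{mac}. In particular, $p_j,h_j,e_j$ and $s_\lambda$ are the power sum, complete, elementary and Schur functions, and $\langle\cdot,\cdot\rangle$ is the Hall inner product. For cores, quotients and the abacus, see \cite[Section 2.7]{jam}.

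We use directed graphs whose arcs have weights and whose vertices have {\em size} $1$ or $2$. The size $|\gamma|$ of a cycle $\gamma$ is the sum of the sizes of its vertices. For such a graph $D$, define
\[
 Z(D)=\sum_{\mathcal C}\operatorname{wt}(\mathcal C)\prod_{\gamma\in\mathcal C}p_{|\gamma|},
\]
where $\mathcal C$ runs over the cycle covers of $D$ and $\operatorname{wt}(\mathcal C)$ is the product of the weights of the arcs in $\mathcal C$. A vertex of size $2$ can be replaced by two vertices $v',v''$ of size $1$ and an arc $v'\to v''$ of weight $1$, with incoming arcs ending at $v'$ and outgoing arcs starting at $v''$. This does not change $Z(D)$. The adjacency matrix $X$ obtained after all these replacements is the {\em matrix of $D$}, and we put $Z(X)=Z(D)$. Clearly $Z(X\oplus Y)=Z(X)Z(Y)$. If $X$ has order $|\lambda|$, then Frobenius' formula gives
\begin{equation}\label{eq:frob}
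 \Imm_\lambda(X)=\langle s_\lambda,Z(X)\rangle .
\end{equation}
The $\alpha$-permanent $\Per_\alpha(X)$ is obtained from $Z(X)$ by setting every $p_j$ equal to $\alpha$.

Let $T$ be a set of vertices, called terminals. A {\em switch on $T$ with values $(\alpha,\beta)$} is a collection of new vertices and arcs with the following property. If it is added to any graph $D$ containing $T$, then the resulting graph $D^+$ satisfies
\[
 Z(D^+-U)=\alpha Z(D-U)+\beta\,\mathbf 1_{T\cap U=\varnothing}\,Z(D-U-T)
 \qquad\text{for all }U\subseteq V(D).
\]
Suppose that switches on sets $T_i\subseteq V(D)$, with values $(\alpha_i,\beta_i)$, are all added to $D$. Induction on their number gives
\begin{equation}\label{eq:switch}
 Z(D^+-U)=\sum_{\mathcal M}\ \prod_{i\notin\mathcal M}\alpha_i\prod_{i\in\mathcal M}\beta_i\cdot
 Z\Bigl(D-U-\bigcup_{i\in\mathcal M}T_i\Bigr),
\end{equation}
where $\mathcal M$ runs over the sets of indices whose terminal sets are disjoint from each other and from $U$.

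A {\em digon of weight $a$} is a pair of opposite arcs with weights $a$ and $1$. Terminals will be labelled {\em left} or {\em right}, and left vertices have size $1$. Let $u$ be a left vertex, $v$ a right vertex and $\epsilon=\pm1$. The {\em link $uv$ of sign $\epsilon$} has two new vertices $x,y$ and the arcs
\[
 \begin{array}{llll}
 u\to x,\ u\to y&\text{of weight }\epsilon,\qquad& v\to x,\ v\to y&\text{of weight }1,\\
 x\to u,\ x\to v&\text{of weight }1,& y\to u,\ y\to v&\text{of weight }-1.
 \end{array}
\]
It also has two arcs of weight $1$ inside $\{x,y\}$. These arcs and the remaining sizes are prescribed by one of three {\em schemes}. The table also defines two symmetric functions $E$ and $G$ for each scheme.
\begin{center}
\begin{tabular}{cccccc}
\toprule
scheme&right size&sizes of $x,y$&arcs in $\{x,y\}$&$E$&$G$\\
\midrule
I&1&$1,1$&a digon&$p_2$&$-2(p_2^2+p_4)$\\
II&2&$1,2$&a digon&$p_3$&$-(p_3^2+p_2p_4+2p_6)$\\
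III&1&$2,2$&two loops&$p_2$&$-2(p_3^2+p_6)$\\
\bottomrule
\end{tabular}
\end{center}
In each scheme, a digon of weight $a$ on a left and a right vertex contributes the factor $aE$.

A {\em round} on $n$ registers is a partition of $[n]$ into ordered lists. It acts on keys stored in the registers by sorting the keys along each list. A {\em sorting network} is a sequence of rounds that leaves every input in nondecreasing order.

Finally, the elements of $[n]^2$ are called {\em cells}. A {\em $t$-square} is a set of cells $I\times J$ with $|I|=|J|=t$. A {\em pattern} is a square matrix $L$ each of whose entries is zero or a variable. Its rows and columns are called {\em lines}, to distinguish them from those of $A$. Every projection of an immanant has the form $\Imm_\lambda(X_0+L)$, where $X_0$ is a constant matrix and $L$ is a pattern.

\begin{lemma}[Littlewood; see {\cite[I.5, Example 24]{mac}}]\label{lem:quot}
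Let $\lambda$ have $t$-core $\delta$ and $t$-quotient $(\lambda^0,\ldots,\lambda^{t-1})$, and write $|\lambda|=|\delta|+t\omega$. Let $g$ and $f$ be homogeneous symmetric functions of degrees $\omega$ and $|\delta|$, and obtain $g^{[t]}$ from $g$ by replacing every $p_j$ with $p_{tj}$. Then
\[
 \langle s_\lambda,g^{[t]}f\rangle
 =\pm\langle s_{\lambda^0}\cdots s_{\lambda^{t-1}},g\rangle\,\langle s_\delta,f\rangle .
\]
\end{lemma}

The next lemma chooses a scheme for a given diagram. The idea of using either the dominoes of $\lambda$ or its staircase core is due to Curticapean \cite{cur}.

\begin{lemma}\label{lem:nonzero}
Let $1\leq k\leq M$ be integers, and suppose that $b(\lambda)\geq14k$ and $|\lambda|\geq15M$. Then one of the three schemes has the following property: for every $0\leq j\leq M$ there is a partition $\mu$ with $\langle s_\lambda,G^kE^jp_\mu\rangle\neq0$.
\end{lemma}

\begin{proof}
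Let $\delta$ and $(\lambda^0,\lambda^1)$ be the $2$-core and $2$-quotient of $\lambda$, and write $|\lambda|=|\delta|+2\omega$. Then $\delta=(a,a-1,\ldots,1)$ for some $a\geq0$. All its hook lengths are odd. By the Murnaghan--Nakayama rule, $\langle s_\delta,p_\rho\rangle=0$ whenever $\rho$ has an even part.

The beta-set $\{1,3,\ldots,2a-1\}$ of $\delta$ has residues $1,0,2,1,0,2,\ldots$ modulo $3$. Hence the $3$-core of $\delta$ is empty or a single box. Write $|\delta|=3u+v$ with $v\in\{0,1\}$. Applying Lemma \ref{lem:quot} with $t=2$ and then with $t=3$ gives
\[
 \Gamma:=\langle s_\lambda,p_2^\omega p_3^up_1^v\rangle\neq0 .
\]
The case $t=2$ also shows that $\langle s_\lambda,p_2^\omega p_\rho\rangle=0$ if $\rho$ has an even part.

Suppose that $|\delta|\geq9M$. Then $u\geq2k+j$. In scheme II, take $p_\mu=p_2^\omega p_3^{u-2k-j}p_1^v$. Only the term $(-p_3^2)^k$ of $G^k$ contributes, so the inner product is $(-1)^k\Gamma$.

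From now on $|\delta|<9M$, so that $\omega\geq3M$. Suppose that $|\delta|\geq6k$. In scheme III, take $p_\mu=p_2^{\omega-j}p_3^{u-2k}p_1^v$. In the same way, the inner product is $(-2)^k\Gamma$.

Finally, suppose that $|\delta|<6k$. Display $\lambda$ on an abacus with $n_i$ beads on runner $i$, for $i=0,1$. The length of a partition is the number of beads minus the first empty position. The first empty position on runner $i$ is $2(n_i-\ell(\lambda^i))+i$. Using runner $i$ for $\lambda$ and runner $1-i$ for $\delta$, we get
\[
 \ell(\lambda)\geq n_{1-i}-n_i+2\ell(\lambda^i)-i,\qquad
 a\geq n_i-n_{1-i}-(1-i).
\]
Let $\nu=\lambda^0+\lambda^1$ be the row-wise sum, a partition of $\omega$ of length $\max_i\ell(\lambda^i)$. Adding the two inequalities gives $\ell(\lambda)\geq2\ell(\nu)-a-1$. Since $a\leq|\delta|<6k$,
\[
 14k\leq b(\lambda)\leq|\delta|+a+1+2(\omega-\ell(\nu))\leq12k+2(\omega-\ell(\nu)).
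\]
Thus $\ell(\nu)\leq\omega-k$. The conjugate of $\nu$ is therefore dominated by $(\omega-k,k)$, so $\nu$ dominates $(2^k,1^{\omega-2k})$. For $g=h_2^kh_1^{\omega-2k}$, the Kostka number $\langle s_\nu,g\rangle$ is then positive. The product $s_{\lambda^0}s_{\lambda^1}$ is Schur positive and contains $s_\nu$, so $\langle s_{\lambda^0}s_{\lambda^1},g\rangle>0$. In scheme I we have $G=-4h_2^{[2]}$. Taking $p_\mu=p_2^{\omega-2k-j}p_1^{|\delta|}$ gives
\[
 G^kE^jp_\mu=(-4)^kg^{[2]}p_1^{|\delta|},
\]
and Lemma \ref{lem:quot} completes the proof.
\end{proof}

Our switches are relatives of the cancellation gadgets in \cite{val,cur}. We need to know their effect on the whole cycle type.

\begin{lemma}\label{lem:switch}
The following hold in each scheme.
\begin{enumerate}
\item[(i)] The link $uv$ of sign $\epsilon$ is a switch on $\{u,v\}$. Its values are $(E,\epsilon G)$ in schemes I and II, and $(E^2,\epsilon G)$ in scheme III.
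\item[(ii)] Let $T$ consist of $s$ left and $s$ right vertices, where $s\geq2$. There is a switch on $T$ with $O(s)$ new vertices, arc weights $\pm1$, and values $\bigl(E^j,(-4G^4)^{s-1}E^{j'}\bigr)$ for some $j,j'\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a cycle cover, the same number of arcs enter and leave $\{x,y\}$. If this number is $0$, then $x$ and $y$ are covered by the two inner arcs. This gives the first value.

If the number is $1$, interchange $x$ and $y$ in the cover. The weight of the leaving arc changes sign, and all other weights are unchanged. The sizes of the cycles are also unchanged, because either $x$ and $y$ have the same size or, in scheme II, they lie on the same cycle. So these covers cancel in pairs.

If the number is $2$, then neither $u$ nor $v$ has been deleted, and $\{u,v,x,y\}$ is a union of cycles. The possibilities are $(ux)(vy)$, $(uy)(vx)$, $(uxvy)$ and $(uyvx)$. Each has weight $-\epsilon$, and their contributions add up to $\epsilon G$.

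(ii) Let $u_1,\ldots,u_s$ be the left and $v_1,\ldots,v_s$ the right terminals. First let $s=2$. Add two digons $\xi_L\xi_R$ and $\eta_L\eta_R$ of weight $1$ on new left and right vertices. For $i=1,2$, add the links $u_i\xi_R$, $u_i\eta_R$ and $\xi_Lv_i$ of sign $1$, and the link $\eta_Lv_i$ of sign $-1$. Apply \eqref{eq:switch} to these eight links. A term vanishes if it removes just one vertex of a new digon, since the other vertex is then isolated. The terms that remove exactly one of the two digons cancel when $\xi$ and $\eta$ are interchanged. There remain the empty set of links, which gives a power of $E$, and four sets that remove both digons and all of $T$. Each of these four gives $-G^4$ times the same power of $E$.

For $s\geq3$, add a new digon $\zeta_L\zeta_R$ of weight $1$. By induction, add switches on
\[
 \{u_1,\ldots,u_{s-1},v_1,\ldots,v_{s-2},\zeta_R\}
 \quad\text{and}\quad\{\zeta_L,u_s,v_{s-1},v_s\}.
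\]
A term of \eqref{eq:switch} that uses exactly one of them vanishes. The other two terms give the stated values.
\end{proof}

\begin{lemma}\label{lem:sort}
Let $d\geq8$ be a power of $2$. There is a sorting network on $d^6$ registers with at most $4^{10}$ rounds, in which every list has at most $d$ members.
\end{lemma}

\begin{proof}
Leighton's columnsort \cite{lei} sorts $rs$ keys in four rounds with lists of $r$ or $r/2$ members, provided that $r$ is even, $s$ divides $r$, and $r\geq2(s-1)^2$. For a list with $2^a>d$ members we have $a\geq4$. Take $s=2^{\lfloor(a-1)/3\rfloor}$ and $r=2^a/s$. Then $2s^2\leq r\leq2^{5a/6}$. Start with a single list and replace all lists longer than $d$ in this way, using lists of one member for idle registers. Since $(5/6)^{10}<1/6$, ten such steps suffice.
\end{proof}

\begin{lemma}[Dong, Wu and Gao {\cite[Lemma 3.1]{dwg}}]\label{lem:dwg}
For every $m$ there are $N=O(m)$ and a matrix $\mathcal B_m$ with entries in $\{0,\pm1,\frac12\}$ such that $\Imm_{(2^N)}(X\oplus\mathcal B_m)=\Per_{-2}(X)$ over $\mathbb Q$, where $X$ is an $m\times m$ matrix of variables.
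\end{lemma}

This is an identity of polynomials over $\mathbb Z[\frac12]$, so it also holds in every odd characteristic.

\begin{lemma}\label{lem:minors}
Let $\lambda$ have width $w$, and let $f=\Imm_\lambda(X_0+L)$ be homogeneous of degree $d$, where $X_0$ is constant and $L$ is a pattern. Let $L^{\oplus w}$ be the direct sum of $w$ copies of $L$.
\begin{enumerate}
\item[(i)] Every partial derivative of $f$ of order $d-k$ is a linear combination of the $k\times k$ minors of $L^{\oplus w}$.
\item[(ii)] If $f=\per_n$ and $A_0\in\F^{n\times n}$ has a $k\times k$ submatrix with nonzero permanent, then $w\rank L(A_0)\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the dual Jacobi--Trudi formula, $s_\lambda$ is an integer combination of products $e_{m_1}\cdots e_{m_w}$. Such a product corresponds to the character induced from the sign character of $S_{m_1}\times\cdots\times S_{m_w}$. Hence
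\[
 \langle e_{m_1}\cdots e_{m_w},Z(X)\rangle=\sum\prod_{i=1}^w\det X[I_i,I_i],
\]
where the sum is over ordered partitions of the index set with $|I_i|=m_i$. So $\Imm_\lambda(X)$ is an integer combination of minors of $X^{\oplus w}$. By Laplace expansion, every minor of $(X_0+L)^{\oplus w}$ is a linear combination of minors of $L^{\oplus w}$. Taking the part of degree $d$ proves (i) for $k=d$. The other cases follow because a derivative of a $k\times k$ minor of a pattern is a linear combination of its $(k-1)\times(k-1)$ minors.

Every $k\times k$ subpermanent of $A$ is a derivative of $\per_n$ of order $n-k$. Under the hypothesis of (ii), some $k\times k$ minor of $L(A_0)^{\oplus w}$ is therefore nonzero.
\end{proof}

\begin{lemma}[K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}]\label{lem:kst}
For $t\geq2$, every set of at least $2tn^{2-1/t}$ cells contains a $t$-square.
\end{lemma}

\begin{lemma}\label{lem:one}
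Let $I\times J$ be a $t$-square with $t\geq2$. Suppose that, for $(i,j)\in I\times J$, the variable $a_{ij}$ occurs in a pattern at position $(\rho_{ij},\sigma_{ij})$. Suppose also that each of $\rho,\sigma$ is a function of $i$ alone or of $j$ alone. Then the $0$--$1$ matrix whose ones are at these positions has rank $1$.
\end{lemma}

\begin{proof}
Distinct variables occupy distinct positions, so $\rho$ and $\sigma$ are not functions of the same index. Hence the set of positions is the product of the image of $\rho$ and the image of $\sigma$.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

The proofs rest on two further lemmas. The first contains the construction. We fold each row of $A$ into a $\sqrt n\times\sqrt n$ table, in the spirit of the baby-step giant-step method \cite{ps}. Selecting one entry from every row then takes only $O(n^{3/2})$ vertices. To check that the selected columns are distinct, we use the familiar device of sorting their indices.

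\begin{lemma}\label{lem:build}
There is an absolute constant $c_0$ such that for every $n$ there is an integer $1\leq k\leq c_0n$ with the following property. In each scheme there are an integer $j\geq0$ and a matrix $X$ of order at most $c_0n^{3/2}$ such that
\[
 Z(X)=\gamma\,G^kE^j\per_n^\circ,
\]
where $\pm\gamma$ is a power of $2$. Every variable occurs once in $X$, and the other entries are $0$ or $\pm1$.
\end{lemma}

\begin{proof}
After adding identity blocks to $A$ and $B$, we may assume that $n=d^6$, where $d\geq8$ is a power of $2$. This increases $n$ by a bounded factor. A {\em key} is a word of six digits from $\{0,\ldots,d-1\}$. We identify $[n]$ with the set of keys in lexicographic order, and split a key into halves $\alpha=\alpha_1\alpha_2\alpha_3$ and $\beta=\beta_4\beta_5\beta_6$. Fix a network from Lemma \ref{lem:sort}, with rounds $\tau=1,\ldots,\tau_0$.

\medskip
\noindent{\em Signals and rules.}
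We describe the network by formal symbols, called {\em signals}, and by {\em rules}. A rule consumes the signals to the left of its arrow and produces those to the right. The signal $\mathsf D(\tau,r,l,z)$ says that, after round $\tau$, digit $l$ of register $r$ is $z$. The signals $\mathsf S_1,\mathsf S_2,\mathsf S_3$ are {\em start signals}, the signals $\mathsf X,\mathsf Y$ are {\em table signals}, and all others are {\em ordinary}.

\begin{enumerate}
\item[(R1)] For every $i\in[n]$ and all halves $\alpha,\beta$, there are the rules
\begin{align*}
 \mathsf S_1(i)&\Rightarrow\mathsf X(i,\alpha),\ \mathsf D(0,i,1,\alpha_1),\ \mathsf D(0,i,2,\alpha_2),\ \mathsf D(0,i,3,\alpha_3),\\
 \mathsf S_2(i)&\Rightarrow\mathsf Y(i,\beta),\ \mathsf D(0,i,4,\beta_4),\ \mathsf D(0,i,5,\beta_5),\ \mathsf D(0,i,6,\beta_6).
\end{align*}
\item[(R2)] For every $\tau$ and all registers $r,s$ in a common list of round $\tau$, possibly equal, there is the rule
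\[
 \mathsf S_3(\tau,r)\Rightarrow\mathsf C(\tau,r,s,0,0).
\]
It selects $s$ as the register whose key is moved to $r$.
\item[(R3)] Take $\tau,r,s$ as in (R2), $l\in[6]$, $\epsilon\in\{0,1\}$, and digits $z,z'$ such that $\epsilon=1$ or $z\geq z'$. Put $\epsilon'=1$ if $\epsilon=1$ or $z>z'$, and $\epsilon'=0$ otherwise. Let $r^+$ be the successor of $r$ in its list. There is the rule
\begin{align*}
 &\mathsf C(\tau,r,s,l-1,\epsilon),\ \mathsf D(\tau-1,s,l,z),\ \mathsf P(\tau,r,l,z')\\
 &\qquad\Rightarrow\mathsf C(\tau,r,s,l,\epsilon'),\ \mathsf D(\tau,r,l,z),\ \mathsf P(\tau,r^+,l,z).
\end{align*}
If $r$ is first in its list, we take only $z'=0$ and omit the consumed signal $\mathsf P$. If $r$ is last, we omit the produced signal $\mathsf P$. If $l=6$, we omit the produced signal $\mathsf C$.
\item[(R4)] For every register $r=r_1\cdots r_6$, there is a rule that consumes the six signals $\mathsf D(\tau_0,r,l,r_l)$, $l\in[6]$, and produces nothing.
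\end{enumerate}
There are $O(nd^3)=O(n^{3/2})$ rules, and each involves between two and six signals. A {\em run} is a set of rules in which no signal is produced twice or consumed twice, every start signal is consumed, and an ordinary signal is consumed if and only if it is produced.

Consider a run. For each $i$ it contains exactly one rule of each of the two kinds in (R1). These determine a key $\pi(i)=\alpha\beta$, the initial content of register $i$. For each pair $(\tau,r)$ it contains exactly one rule (R2), which selects a register $s$. Following the signals $\mathsf C$, we see that for each $l$ it contains exactly one rule (R3) with parameters $\tau,r,l$, and that these six rules have the same $s$. Thus every register holds exactly one key after each round, and the key of $r$ after round $\tau$ is the key of $s$ after round $\tau-1$.

No signal $\mathsf D$ is consumed twice, so $r\mapsto s$ permutes each list. The signals $\mathsf P$ force $z'$ to be digit $l$ of the new key of the predecessor of $r$. The bit $\epsilon$ records whether an earlier digit has already decided the comparison of these two keys. So the conditions in (R3) say exactly that the new keys are nondecreasing along the list. Hence the run performs the sorting network. The signals $\mathsf D(\tau_0,\cdot,\cdot,\cdot)$ can be consumed only by (R4), so register $r$ ends with the key $r$. It follows that $\pi$ is a permutation.

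Conversely, let $\pi$ be a permutation. Its keys are distinct, so all the choices above are forced, and the rules they determine form a run. Runs therefore correspond bijectively to permutations. If $|R|$ denotes the number of signals in a rule $R$, then the description above also shows that
\[
 k=4\sum_{R\text{ in the run}}(|R|-1)
\]
is the same for all runs and is $O(n)$.

\medskip
\noindent{\em The graph.}
A {\em port} $u$ is a pair consisting of a left vertex $u_L$ and a right vertex $u_R$. To join ports $u,v$ with weights $(a,b)$ is to add a digon $u_Lv_R$ of weight $a$ and a digon $v_Lu_R$ of weight $b$. Define a graph $D$ as follows. Every signal $\sigma$ has a port $\sigma^-$. Unless $\sigma$ is a start signal, it also has a port $\sigma^+$, joined to $\sigma^-$ with weights $(1,1)$. For all $i,\alpha,\beta$, join $\mathsf X(i,\alpha)^-$ to $\mathsf Y(i,\beta)^-$ with weights $(a_{i,\alpha\beta},b_{i,\alpha\beta})$.

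For each rule, add a switch from Lemma \ref{lem:switch}(ii). Its terminals are the vertices of the ports $\sigma^-$ of the signals it consumes and the ports $\sigma^+$ of the signals it produces. Let $X$ be the matrix of the resulting graph. It has order $O(n^{3/2})$, and its entries are as required.

Apply \eqref{eq:switch} with $U=\varnothing$. The sum is over the sets of rules that neither produce nor consume any signal twice. If such a set is not a run, then deleting its terminals from $D$ leaves an isolated vertex, and its term is zero. Now take the run of a permutation $\pi$. If a port $\sigma^+$ remains, then each of its vertices has only one neighbour, so $\sigma^+$ and $\sigma^-$ must be covered by their two digons. The only other remaining ports are $\mathsf X(i,\alpha)^-$ and $\mathsf Y(i,\beta)^-$ with $\alpha\beta=\pi(i)$, for $i\in[n]$. They too must be covered by the digons between them. So the term of this run is
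\[
 (-4)^{k/4}G^kE^j\prod_{i=1}^na_{i\pi(i)}b_{i\pi(i)}
\]
for some $j$. As $Z(X)$ is a homogeneous symmetric function, $j$ does not depend on $\pi$. Summing over $\pi$ proves the lemma.
\end{proof}

The second lemma shows that every small pattern has low rank at some matrix built from all-one blocks. Its first step is the decomposition of a set system into spread families, as used in \cite{alwz,kz}.

\begin{lemma}\label{lem:low}
There is an absolute constant $c_1$ with the following property. Let $w,r$ be positive integers and put $t=2wr$. Let $L$ be a pattern of order $m=Cn$ in the variables $a_{ij}$, where $C\geq1$. Suppose that at least $n^2/2$ of these variables occur at most $r$ times, and that
\begin{equation}\label{eq:large}
 \log n\geq c_1wr^2\log(2wrC).
\end{equation}
Then there are $g\geq1$ $t$-squares, no two sharing a row or a column, such that the indicator matrix $A_0$ of their union satisfies $w\rank L(A_0)<gt$ over every field.
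\end{lemma}

\begin{proof}
Put $\theta=1/(64wC)$ and $\kappa=4\cdot10^4r/\theta$. Let $Y_0$ be the set of cells whose variables occur at most $r$ times. For $e\in Y_0$, let $S_e$ be the set of lines of $L$ that contain $a_e$. Then $|S_e|\leq2r$.

\medskip
\noindent{\em Step 1: classes and kernels.}
Fix a row of $A$, and let $Q$ be its set of cells in $Y_0$. As long as $|Q|\geq n/16$, choose a set $K$ of lines that maximizes
\[
 \kappa^{|K|}\,|\{e\in Q:K\subseteq S_e\}|.
\]
Call $F=\{e\in Q:K\subseteq S_e\}$ a {\em class} with {\em kernel} $K$, and remove $F$ from $Q$. We have $|K|\leq2r$, and comparison with the empty set gives $|F|\geq\kappa^{-2r}n/16$. So the row has at most $16\kappa^{2r}$ classes. Maximality also gives
\begin{equation}\label{eq:spread}
 |\{e\in F:U\subseteq S_e\}|\leq\kappa^{-|U|}|F|
 \qquad\text{for every set $U$ of lines disjoint from $K$.}
\end{equation}
Do this in every row of $A$ and, separately, in every column. Let $Y$ be the set of cells that lie in both a row class and a column class. Then $|Y|\geq n^2/2-2n^2/16=3n^2/8$. For $e\in Y$, let $K_e$ and $K_e'$ be the kernels of its row class and its column class, and put $U_e=S_e\setminus(K_e\cup K_e')$.

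\medskip
\noindent{\em Step 2: a small set of lines.}
Form a random set $H$ by taking each of the $2m$ lines independently with probability $\theta$. Call $e\in Y$ {\em good} if $U_e\subseteq H$. Put $W_e=\theta^{-|U_e|}$ if $e$ is good, and $W_e=0$ otherwise. Then $\mathbb EW_e=1$, and the covariance of $W_e$ and $W_{e'}$ is $\theta^{-|U_e\cap U_{e'}|}-1$. For a class $F$ and a cell $e\in F\cap Y$, inequality \eqref{eq:spread} gives
\[
 \sum_{e'\in F\cap Y}\operatorname{Cov}(W_e,W_{e'})
 \leq|F|\sum_{\varnothing\neq U\subseteq U_e}(\theta\kappa)^{-|U|}
 \leq|F|\Bigl(\bigl(1+\tfrac1{\theta\kappa}\bigr)^{2r}-1\Bigr)\leq10^{-4}|F|.
\]
Hence $\Delta_F=\bigl|\sum_{e\in F\cap Y}(W_e-1)\bigr|$ has expectation at most $|F|/100$. The sum $\Delta$ of the $\Delta_F$ over all row and column classes thus has expectation at most $n^2/50$. By Markov's inequality, we can fix $H$ so that
\[
 \Delta\leq n^2/16\qquad\text{and}\qquad|H|\leq4\theta m .
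\]

Let $I_0$ be any set of at most $n/8$ rows of $A$, and $J_0$ any set of at most $n/8$ columns. Sum $W_e$ over the cells of $Y$ outside the rows $I_0$, and subtract the sum over the cells of $Y$ in the columns $J_0$. The result is at least
\[
 |Y|-n|I_0|-n|J_0|-\Delta\geq n^2/16 .
\]
Since $0\leq W_e\leq\theta^{-2r}$, at least $\theta^{2r}n^2/16$ good cells avoid both $I_0$ and $J_0$.

\medskip
\noindent{\em Step 3: squares of one type.}
Number the classes within each row and each column, and number the lines within each kernel. Call a position of $L$ {\em exposed} if neither of its lines is in $H$. If $e$ is good and $a_e$ occurs at an exposed position, then both lines through this position lie in $K_e\cup K_e'$. Name such a line by its number in $K_e$ if it belongs to $K_e$, and otherwise by its number in $K_e'$ with a prime attached. There are at most $4r$ names. The {\em type} of $e$ consists of the numbers of its two classes and the set of ordered pairs of names of the exposed occurrences of $a_e$. The number of types is at most
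\[
 T=(16\kappa^{2r})^2(16r^2+1)^r.
\]
Put $\gamma=\theta^{2r}/(16T)$. For any $I_0,J_0$ as in Step 2, at least $\gamma n^2$ good cells of one type avoid $I_0$ and $J_0$. We have $t\log(2t/\gamma)=O(wr^2\log(2wrC))$. If $c_1$ is large enough, then \eqref{eq:large} gives $\gamma n^2\geq2tn^{2-1/t}$, and these cells contain a $t$-square by Lemma \ref{lem:kst}. Choose such squares one after another, with $I_0$ and $J_0$ the rows and columns already used, until their number $g$ satisfies $gt>n/8$.

Let $A_0$ be the indicator matrix of their union. The part of $L(A_0)$ at unexposed positions is supported on the lines of $H$, so its rank is at most $|H|$. Within one square, an unprimed name denotes a line that depends only on the row of the cell, and a primed name denotes a line that depends only on its column. By Lemma \ref{lem:one}, each of the at most $r$ pairs in the type of the square contributes a matrix of rank $1$ to the exposed part. Therefore
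\[
 w\rank L(A_0)\leq w(4\theta m+gr)=\frac n{16}+\frac{gt}2<gt.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}.}
Take $c_0$ and $k$ from Lemma \ref{lem:build}, and put $c=15c_0$ and $M=\lfloor c_0n^{3/2}\rfloor$. Then $k\leq M$, $b(\lambda)\geq14k$ and $|\lambda|\geq15M$. Choose a scheme by Lemma \ref{lem:nonzero}, and let $X$, $j$ and $\gamma$ be given by Lemma \ref{lem:build} for this scheme. Since $j$ is at most the order of $X$, we have $j\leq M$. So there is a partition $\mu$ with $\langle s_\lambda,G^kE^jp_\mu\rangle\neq0$.

Let $P_\mu$ be the matrix of a permutation of cycle type $\mu$, so that $Z(P_\mu)=p_\mu$. Comparing degrees shows that $X\oplus P_\mu$ has order $|\lambda|$. By \eqref{eq:frob},
\[
 \Imm_\lambda(X\oplus P_\mu)=\gamma\,\langle s_\lambda,G^kE^jp_\mu\rangle\,\per_n^\circ .
\]
The factor in front of $\per_n^\circ$ is a nonzero integer. An immanant is linear in each row, and the rows that belong to the new vertices of a link contain no variable. Dividing one such row by this integer gives a read-once projection onto $\per_n^\circ$. Setting every $b_{ij}$ to $1$ gives one onto $\per_n$. The last assertion follows because $(2^N)$ has size $2N$ and $b((2^N))=N$.\qed

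\bigskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Put $m=|\lambda|$, and let $L$ be the pattern of the projection. Comparing degrees gives $m\geq n$.

(i) Put $C=m/n$, $r=\lceil2C^2\rceil$ and $t=2wr$. At most $m^2/r\leq n^2/2$ variables occur more than $r$ times. Suppose that \eqref{eq:large} holds, and take $A_0$ from Lemma \ref{lem:low}. It has a $gt\times gt$ submatrix with permanent $(t!)^g\neq0$. This contradicts Lemma \ref{lem:minors}(ii). So \eqref{eq:large} fails, and
\[
 \log n=O\bigl(wC^4\log(2wC)\bigr).
\]
For fixed $w$, this gives $C=\Omega((\log n/\log\log n)^{1/4})$.

(ii) Every variable now occurs exactly once. Fix a line of $L$, and let $A_0$ be the indicator matrix of the cells whose variables lie on it. Then $\rank L(A_0)\leq1$. In characteristic zero, a square $0$--$1$ matrix whose support contains a permutation has nonzero permanent. So Lemma \ref{lem:minors}(ii) shows that no $w+1$ of these cells lie in distinct rows and distinct columns. By K\H{o}nig's theorem, the cells are covered by at most $w$ rows and columns of $A$ in total. We say that these rows and columns {\em own} the line.

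Do this for all $2m$ lines, and put $s=8wm/n$. At most $n/4$ rows and columns of $A$ own more than $s$ lines. Discarding them leaves at least $3n^2/4$ cells. Number the lines owned by each remaining row and column. For a remaining cell $(i,j)$, each of the two lines through $a_{ij}$ is owned by row $i$ or by column $j$. Name it by its number for row $i$ if that row owns it, and otherwise by its primed number for column $j$. There are at most $4s^2$ ordered pairs of names, so at least $3n^2/(16s^2)$ cells have the same pair.

Suppose that these cells contain a $(w+1)$-square, and let $A_0$ now be its indicator matrix. Then $\rank L(A_0)=1$ by Lemma \ref{lem:one}, which contradicts Lemma \ref{lem:minors}(ii). Lemma \ref{lem:kst} therefore gives
\[
 \frac{3n^2}{16s^2}<2(w+1)n^{2-1/(w+1)}.
\]
Hence $s=\Omega(n^{1/(2w+2)})$, which proves (ii).

(iii) We use the method of partial derivatives \cite{nw}. Differentiating $\per_n^\circ$ with respect to $a_{1\pi(1)},\ldots,a_{n\pi(n)}$ gives the monomial $\prod_ib_{i\pi(i)}$. These $n!$ monomials are linearly independent. By Lemma \ref{lem:minors}(i),
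\[
 n!\leq\binom{wm}{n}^2\leq\frac{(wm)^{2n}}{(n!)^2}.
\]
Since $n!\geq(n/3)^n$, we obtain $wm\geq(n/3)^{3/2}$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm3}.}
First let $q=2$, so that $\per(A)=\det(A)$. The diagram $(2^{n+1})$ has exactly one rim hook of length $n+2$, and its removal leaves $(1^n)$. If $P$ is the matrix of an $(n+2)$-cycle, then the Murnaghan--Nakayama rule gives $\Imm_{(2^{n+1})}(A\oplus P)=\pm\det(A)$. Hence $N_\F(\per_n)\leq n+1$.

Now let $q$ be odd. Suppose that $X$ is a matrix of variables and constants, of order $m$, and that $\Per_{-2}(X)$ is a nonzero scalar multiple of $f$. Applying Lemma \ref{lem:dwg} and scaling one row of $\mathcal B_m$ gives $N_\F(f)=O(m)$. We use scheme I. Setting every $p_j$ equal to $-2$ turns $E$ into $-2$ and $G$ into $-4$, and both are nonzero in $\F$. So the matrix of Lemma \ref{lem:build} gives
\[
 N_\F(\per_n)\leq N_\F(\per_n^\circ)=O(n^{3/2}).
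\]

For the bound $O(qn)$ we colour cycles. Sheshadri \cite{she} used this device in the opposite direction, to write a determinant as a permanent of linear order. Put $h=(q-1)/2$. Take $h$ disjoint copies of the graph with adjacency matrix $A$, and regard vertex $i$ of copy $l$ as a right vertex $v_{i,l}$. For $i\in[n]$ and $1\leq l<h$, add an isolated left vertex $u_{i,l}$ and the links $u_{i,l}v_{i,l}$ and $u_{i,l}v_{i,l+1}$ of sign $1$. The matrix $X$ of this graph has order $nh+5n(h-1)<3qn$.

A nonzero term of \eqref{eq:switch} must remove every $u_{i,l}$. For each $i$, the links form a path on $2h-1$ vertices. A matching of this path that covers all the $u_{i,l}$ leaves exactly one $v_{i,l}$ uncovered, and each $l$ arises from exactly one matching. Hence
\[
 \Per_{-2}(X)=8^{n(h-1)}\sum_{I_1\sqcup\cdots\sqcup I_h=[n]}\ \prod_{l=1}^h\Per_{-2}(A[I_l,I_l])
 =8^{n(h-1)}\Per_{-2h}(A).
\]
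The second equality holds because each cycle of a permutation may be assigned to any of the $h$ sets. In $\F$ we have $-2h=1$, so $\Per_{-2h}(A)=\per(A)$. Thus $N_\F(\per_n)=O(qn)$.

For the lower bound, let $q$ be any prime and follow the proof of Theorem \ref{thm2}(i) with $w=2$ and $C=2N_\F(\per_n)/n$. Then $t=4\lceil2C^2\rceil\leq12C^2$. Suppose that $12C^2<q$. Then $t!\neq0$ in $\F$, and \eqref{eq:large} holds once $n$ is large in terms of $q$. This gives the same contradiction as before. So $12C^2\geq q$, that is, $N_\F(\per_n)\geq n\sqrt{q/48}$.\qed

\section{Conclusion}

We have shown that the permanent is a projection of the two-column immanant of order $O(n^{3/2})$, and that linear order is attainable exactly in positive characteristic. In characteristic zero the upper bound extends to all shapes, and it is optimal for $\per_n^\circ$ when the width is bounded. For $\per_n$ itself a gap remains in characteristic zero. Our lower bound on $N_\F(\per_n)$ has order $n(\log n/\log\log n)^{1/4}$, and it rises to $n^{7/6}$ for read-once projections. We do not know whether the exponent $3/2$ is optimal in either case.

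\end{document}
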